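\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Pass Complexity of Minimum Enclosing Balls\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A stream of $n$ points in $\R^d$ is to be enclosed in a ball whose radius is within a factor $1+\e$ of the optimum. We determine, up to absolute constant factors, how many passes this takes. For fixed $\e\in(0,1)$ and $\gamma\in[0,1)$, and memory $n^{\gamma}\,\mathrm{poly}(d,\log n)$, the answer is
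\[
\Theta\big(\min\{\e^{-1/2},\,(\gamma\e)^{-1/3}\}\big).
\]
In particular, with memory independent of $n$, the best ratio achievable in $p$ passes is $1+\Theta(1/p^2)$. This improves on the $O(1/\e)$ passes of B\u{a}doiu and Clarkson [\emph{Proc.\ SoCG/SODA}, 2003], and gives the order of the threshold for every $p$, following its recent determination for $p=1$ by Giliberti, Hajiaghayi and Monemizadeh [\emph{arXiv}, 2026]. The lower bound holds for arbitrary randomized algorithms that only estimate the radius.

We also extend the results to $(i)$ points distributed among several sites, where $\Theta(\e^{-1/2})$ rounds are necessary and sufficient, and $(ii)$ weighted points.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The minimum enclosing ball is among the simplest summaries of a point set. It is a building block in clustering and in support vector methods, and its radius is the value at which a simplex enters the \v{C}ech filtration. When the point set is too large to store, it has to be read as a stream, and the main costs are the memory and the number of passes. In low dimension one pass suffices for any accuracy, because the extreme points in a net of directions can be kept. The size of such a net is exponential in the dimension, so high-dimensional data call for other methods.
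\vspace{2mm}

\noindent{\bf One Pass.}
Agarwal and Sharathkumar~\cite{AS15} gave a one-pass algorithm storing a constant number of points, and showed that no ratio below $(1+\sqrt2)/2$ can be reached in small space. Chan and Pathak~\cite{CP14} proved that this algorithm has ratio below $1.22$, and Halld\'orsson, Matsakis and Vesel\'y~\cite{HMV25} reduced its memory. Very recently, Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM26} closed the gap: the one-pass threshold is $2/\sqrt e\approx1.213$. Higher accuracy therefore needs more passes, and the question is how many.
\vspace{2mm}

\noindent{\bf Several Passes.}
Building on the coresets of B\u{a}doiu, Har-Peled and Indyk~\cite{BHI02}, B\u{a}doiu and Clarkson~\cite{BC03} obtained a $(1+\e)$-approximation from about $2/\e$ farthest-point computations, each of which is one pass. Pathak~\cite{Pat11} lowered the constant $2$ to any number above $1/2$. Clarkson, Hazan and Woodruff~\cite{CHW12} obtained very small memory with $\tilde O(1/\e)$ passes. To our knowledge, $O(1/\e)$ has remained the best number of passes that depends on $\e$ alone.

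Better exponents are known in optimization, at the price of factors that grow with $n$ or $d$. Smoothing and acceleration~\cite{Nes05,ALY16} give the exponent $1/2$. The ball-acceleration methods of Carmon, Jambulapati, Jin and Sidford~\cite{CJJS21,CJJS24} give the exponent $1/3$ for minimizing a maximum of smooth functions, with polylogarithmic factors in $n$. The accompanying lower bounds are for oracle models, and do not apply to an algorithm that sees every input point in full. Exact algorithms~\cite{CC07,AKZ19} use a number of passes that grows with $d$, and the lower bounds in that line of work concern exact solutions. We know of no earlier lower bound on the number of passes, as a function of $\e$, for approximating the ball in high dimension.

\paragraph*{Our Contribution}
We give matching upper and lower bounds on the number of passes. First, a deterministic algorithm makes $O(\e^{-1/2})$ passes and stores a number of points that depends only on $\e$ (Theorem~\ref{thm:det}). Second, for $L\le\lceil\e^{-1/2}\rceil$, storing about $n^{1/L}$ further points brings the number of passes down to $O((L/\e)^{1/3})$ (Theorem~\ref{thm:rand}). Third, neither bound can be improved by more than a constant factor, even in dimension logarithmic in $n$ (Theorem~\ref{thm:lower}). For instance, $\Omega(\e^{-1/3})$ passes are needed even with $n^{0.99}$ bits of memory. The whole trade-off is stated in Corollary~\ref{cor:main}.

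Our starting point is the idea that Arya, Boissonnat, Dutta and Lotz~\cite{ABDL21} used for dimensionality reduction in persistent homology, following Sheehy~\cite{She14} and Lotz~\cite{Lot19}: a squared radius is a convex combination of pairwise squared distances. (As a duality statement this goes back to Elzinga and Hearn~\cite{EH72}.) In the algorithms, this formula limits how far the centre can move and how many sampled points can matter. In the lower bound, it detects whether a hidden path closes up, and it carries the instance to low dimension.

The new step in the algorithms is the following. During a pass each point is tested against a provisional centre, which differs from the centre found at the end of the pass. We arrange that, for every point, each such error is almost orthogonal to the sum of its earlier errors, or points against that sum. Then $h$ errors of length $\rho$ add up to $O(\rho\sqrt h)$, and the average of the centres is accurate.

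Several ingredients are borrowed. Steering against an accumulated error is the principle of Blackwell's approachability theorem~\cite{Bla56}. The provisional centres move by the relaxation method~\cite{Agm54}. The randomized algorithm uses Clarkson's reweighting~\cite{Cla95}, with the large multiplier of~\cite{AKZ19}. The hard instance encodes pointer chasing~\cite{NW93} by a chain of differences, like the chains in oracle lower bounds such as~\cite{CJJS21}. Taking Minkowski sums of the links of that chain is what produces the dependence on the memory.

\paragraph*{Extensions}
If the points are held by several sites that talk to a coordinator, the same method needs $O(\e^{-1/2})$ rounds and $O(\e^{-3/2})$ vectors of communication per site. The number of rounds is optimal already for two sites. The streaming bounds also hold for the weighted radius that defines the \v{C}ech filtration of the $k$-distance.

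\begin{remark}
Our bounds are tight in the number of passes and in the exponent of $n$. We do not claim that the dependence of the memory on $\e$ is optimal. With $O(\e^{-1/2})$ passes the deterministic algorithm stores $(2/\e)^{O(1/\sqrt\e)}$ points. When restricted to $\mathrm{poly}(1/\e)$ points it still makes $o(1/\e)$ passes, but the gain is only a factor $\log(1/\e)/\log\log(1/\e)$.
\end{remark}

\paragraph*{Outline}
Section~\ref{sec:prelim} collects the geometric lemmas and fixes the model. The algorithms and the lower bound are in Section~\ref{sec:results}, and the extensions in Section~\ref{sec:ext}. Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}
\label{sec:prelim}

Let $X=(x_1,\dots,x_l)$ be a list of points and $\lambda$ a probability vector on its indices. Write $b=\sum_i\lambda_ix_i$ for the barycentre and $\Var(\lambda)=\sum_i\lambda_i\|x_i-b\|^2$ for the variance. For every point $y$,
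\begin{equation}
\label{eq:var}
\sum_i\lambda_i\|y-x_i\|^2=\|y-b\|^2+\Var(\lambda),
\qquad\text{and}\qquad
\Var(\lambda)=\frac12\sum_{i,j}\lambda_i\lambda_j\|x_i-x_j\|^2 .
\end{equation}
These standard identities are verified in the Appendix.

\subsection{Enclosing Balls}

We write $B(c,r)$ for a closed ball, and $c(X)$ and $\rad(X)$ for the centre and radius of the smallest ball containing $X$. The next lemma is the unweighted form of the radius formula in~\cite{ABDL21}. Its proof is also in the Appendix.

\begin{lemma}
\label{l:radius}
For every nonempty finite list $X$,
\[
\rad^2(X)=\max_\lambda\Var(\lambda)=\max_\lambda\ \frac12\sum_{i,j}\lambda_i\lambda_j\|x_i-x_j\|^2 ,
\]
and the maximum is attained by some $\lambda$ with barycentre $c(X)$.
\end{lemma}

We need three consequences. The first two are familiar from work on coresets and one-pass algorithms~\cite{BHI02,BC03,GHM26}.

\begin{lemma}
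\label{l:stable}
Let $X$ be a nonempty finite list, and let $\delta,\tau>0$.
\begin{enumerate}[label=(\roman*)]
\item If $X\subseteq Y$, then $\|c(Y)-c(X)\|^2\le\rad^2(Y)-\rad^2(X)$.
\item If $\|y-c(X)\|>\rad(X)+\delta$, then $\rad^2(X\cup\{y\})\ge\rad^2(X)+\delta^2/4$.
\item If $X$ has at least two entries and diameter at most $4$, then there are at most $16/\tau$ indices $j$ such that deleting $x_j$ decreases $\rad^2$ by $\tau$ or more.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the vector given by Lemma~\ref{l:radius} for $X$.

$(i)$ Apply~\eqref{eq:var} with $y=c(Y)$. The left side is at most $\rad^2(Y)$.

$(ii)$ Let $Y=X\cup\{y\}$. If $\|c(Y)-c(X)\|\ge\delta/2$, use $(i)$. Otherwise $\rad(Y)\ge\|y-c(Y)\|>\rad(X)+\delta/2$.

$(iii)$ Let $X'$ be $X$ without $x_j$. Separating the pairs that involve $j$, and applying Lemma~\ref{l:radius} to $X'$, we get
\[
\rad^2(X)=\frac12\sum_{i,i'\ne j}\lambda_i\lambda_{i'}\|x_i-x_{i'}\|^2+\lambda_j\sum_i\lambda_i\|x_i-x_j\|^2\le\rad^2(X')+16\lambda_j .
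\]
So a decrease of $\tau$ forces $\lambda_j\ge\tau/16$, while $\sum_j\lambda_j=1$.
\end{proof}

We also use the usual property of the nearest-point map $\pi_C$ onto a closed convex set $C$:
\begin{equation}
\label{eq:proj}
\|\pi_C(z)-c\|^2\le\|z-c\|^2-\|z-\pi_C(z)\|^2\qquad\text{for all }c\in C .
\end{equation}

\subsection{Dimensionality Reduction}

\begin{definition}
A map $\phi$ on a finite set $X$ has \emph{distortion $\eta$} if $\|\phi(x)-\phi(y)\|^2$ lies between $(1-\eta)\|x-y\|^2$ and $(1+\eta)\|x-y\|^2$ for all $x,y\in X$.
\end{definition}

\begin{lemma}[Johnson and Lindenstrauss~\cite{JL84}]
\label{l:jl}
For $\eta\in(0,1)$, every set of $s\ge2$ points of a Euclidean space has a map of distortion $\eta$ into $\R^d$ with $d=O(\eta^{-2}\log s)$.
\end{lemma}

The last expression in Lemma~\ref{l:radius} involves only pairwise distances, with nonnegative coefficients. This gives the following fact, as in~\cite{ABDL21,She14}. The map need not be linear.

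\begin{lemma}
\label{l:distort}
If $\phi$ has distortion $\eta$ on $X$, then $(1-\eta)\rad^2(Y)\le\rad^2(\phi(Y))\le(1+\eta)\rad^2(Y)$ for every nonempty $Y\subseteq X$.
\end{lemma}

\subsection{Streams and Pointer Chasing}

The input $P$ is a list of $n$ points of $\R^d$, presented in the same arbitrary order in every pass. A \emph{$(1+\e)$-approximation} is a ball that contains $P$ and has radius at most $(1+\e)\rad(P)$. A \emph{$(1+\e)$-estimate} is a number in $[\rad(P),(1+\e)\rad(P)]$. A randomized algorithm must succeed with probability at least $2/3$ on every input.

Memory is the information carried from one stream item to the next, and computation is not restricted. Lower bounds are in bits. Upper bounds count stored vectors of $\R^d$. Every vector stored by our algorithms is either an input point or a function of the stored input points and of short labels saying when and why they were stored. So when coordinates have few bits, each stored vector can be charged the bits of an input point and a label, and the two kinds of bound are comparable.

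In \emph{$k$-step pointer chasing}, Alice holds $f_A\colon[N]\to[N]$ and Bob holds $f_B\colon[N]\to[N]$, with $N$ even. Put $f_j=f_A$ for odd $j$ and $f_j=f_B$ for even $j$. The pointers are $v_0=1$ and $v_j=f_j(v_{j-1})$, and the goal is the parity of $v_k$. Improving on Nisan and Wigderson~\cite{NW93}, Yehudayoff proved a lower bound of $\Omega(N/k-k\log N)$. We use it in the following form.

\begin{theorem}[\cite{Yeh20}]
\label{thm:pc}
There is an absolute constant $c_0>0$ such that the following holds for every $k\ge2$ and all $N$ large enough in terms of $k$. Suppose a public-coin protocol has at most $k-1$ messages, the first sent by Alice, and its last message gives the parity of $v_k$ with probability at least $2/3$ on every input. Then it communicates at least $c_0N/k$ bits in the worst case.
\end{theorem}

\section{Passes trade off tightly against accuracy and memory}
\label{sec:results}

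Both algorithms repeat one procedure, which we call an \emph{epoch}. We analyse it first, then derive the two upper bounds, and finally prove the lower bound.
\vspace{2mm}

\noindent{\bf An Epoch.}
An epoch receives a nonempty stored list $Q$ of input points, a target radius $r\ge\rad(Q)$, a tolerance $\delta>0$, and integers $T,h\ge1$. Set
\[
\rho=\frac{\delta T}{4\sqrt h},\qquad U=\Big\lfloor\frac{\rho^2}{\delta^2}\Big\rfloor+1,\qquad c_0=c(Q).
\]
The epoch builds a rooted tree in which each node $u$ carries a vector $\ell_u$, its \emph{lag}. Initially there is only the root, with lag $0$, and all points of $P$ sit at the root. Round $i=1,\dots,T$ takes one pass and has four steps.

\begin{enumerate}
\item For every node $u$ and every integer $j\in[-T,T]$ such that
\[
H_{u,j}=\{z\in\R^d:\ip{z-c_{i-1}}{\ell_u}\le j\rho^2\}
\]
is nonempty, start a \emph{run} $(u,j)$ at the position $z=\pi_{H_{u,j}}(c_{i-1})$.

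\item Read the stream. When a point $x$ sitting at $u$ arrives, consider each run $(u,j)$ that has made fewer than $U$ updates. If its position $z$ satisfies $\|x-z\|>r+\delta$, \emph{update} the run: add $x$ to $Q$, and replace $z$ by $\pi_{H_{u,j}}(\pi_{B(x,r)}(z))$. All positions are recorded. At the end of the pass, any further input points may be added to $Q$.

\item If $\rad(Q)>r$, end the epoch. Otherwise set $c_i=c(Q)$. The round is \emph{calm} if $\|c_i-c_{i-1}\|\le\rho$. A point $x\in P$ \emph{escapes} in a calm round if $\|x-c_i\|>r+\delta$.

\item If the round is calm, do the following for each node $u$ of depth less than $h$ that was present in Step~1. \emph{Select} the run $(u,j)$ with
\[
j=\big\lceil\ip{c_i-c_{i-1}}{\ell_u}/\rho^2\big\rceil .
\]
For each position $z$ of this run, give $u$ a new child with lag $\ell_u+(z-c_i)$. Each escaping point $x$ sitting at $u$ moves to the child of the first position $z$ with $\|x-z\|\le r+\delta$. All other points stay where they are.
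\end{enumerate}

If all $T$ rounds are completed and at least $T/2$ of them are calm, the epoch returns the average $\bar c$ of the centres $c_i$ of the calm rounds.

Nothing is stored for individual points of $P$. When $x$ arrives, its node is found by replaying Step~4 of the earlier rounds from the stored centres and positions. We say that the epoch \emph{overflows} if some point escapes in more than $h$ rounds. This cannot happen when $h=T$.

Our first lemma shows that Step~4 is well defined and that lags grow slowly.

\begin{lemma}
\label{l:round}
Let round $i$ be calm and let $u$ be a node of depth less than $h$ present in Step~1. The selected run of $u$ exists and makes fewer than $U$ updates. Each of its positions $z$ satisfies
\begin{equation}
\label{eq:position}
\|z-c_i\|\le\rho\qquad\text{and}\qquad\ip{z-c_i}{\ell_u}\le\rho^2 .
\end{equation}
Every escaping point sitting at $u$ is within $r+\delta$ of one of these positions.
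\end{lemma}

\begin{proof}
We use induction on $i$. The depth of $u$ is less than $T$, so~\eqref{eq:position} for the earlier rounds gives $\|\ell_u\|\le T\rho$. Hence $|\ip{c_i-c_{i-1}}{\ell_u}|\le T\rho^2$, and the selected $j$ lies in $[-T,T]$. By the choice of $j$ we have $c_i\in H_{u,j}$, so the run exists. All its positions lie in $H_{u,j}$, and therefore
\[
\ip{z-c_i}{\ell_u}\le j\rho^2-\ip{c_i-c_{i-1}}{\ell_u}\le\rho^2 .
\]

By~\eqref{eq:proj}, the first position is within $\|c_{i-1}-c_i\|\le\rho$ of $c_i$. A point $x$ that causes an update is put in $Q$. Since $\rad(Q)\le r$ at the end of the pass, $c_i\in B(x,r)$. The projection onto $B(x,r)$ moves $z$ by more than $\delta$. So, by~\eqref{eq:proj} applied to both projections, each update decreases $\|z-c_i\|^2$ by more than $\delta^2$. This proves the first inequality in~\eqref{eq:position}. As $U\delta^2>\rho^2$, it also shows that there are fewer than $U$ updates.

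Finally, an escaping point is not in $Q$, so it caused no update. The selected run was still active when that point arrived. Its position at that moment was thus within $r+\delta$ of the point.
\end{proof}

\begin{lemma}
\label{l:epoch}
An epoch makes at most $T$ passes and has one of the following outcomes.
\begin{enumerate}[label=(\alph*)]
\item $\rad(Q)>r$.
\item $\rad(Q)\le r$, and $\rad^2(Q)$ has grown by more than $\delta^2T^3/(32h)$.
\item It returns $\bar c$, and $P\subseteq B(\bar c,r+2\delta)$ unless it has overflowed.
\end{enumerate}
Apart from the optional points of Step~2, it stores $(2T)^{O(h)}$ new vectors.
\end{lemma}

\begin{proof}
Suppose that $(a)$ does not occur, and let $I$ be the set of calm rounds. By Lemma~\ref{l:stable}$(i)$, each round outside $I$ increases $\rad^2(Q)$ by more than $\rho^2$. If $|I|<T/2$, the total increase exceeds $T\rho^2/2=\delta^2T^3/(32h)$, which is $(b)$.

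Now let $|I|\ge T/2$, and suppose there is no overflow. Fix $x\in P$. For $i\in I$, let $z_i=c_i$ if $x$ does not escape in round $i$. Otherwise let $z_i$ be the position that determines its move. In both cases $\|x-z_i\|\le r+\delta$. The lag of the final node of $x$ is $\ell=\sum_{i\in I}(z_i-c_i)$. By~\eqref{eq:position}, a move from a node $u$ satisfies
\[
\|\ell_u+(z_i-c_i)\|^2=\|\ell_u\|^2+2\ip{z_i-c_i}{\ell_u}+\|z_i-c_i\|^2\le\|\ell_u\|^2+3\rho^2 .
\]
There are at most $h$ moves, so $\|\ell\|\le\rho\sqrt{3h}$. The average of the $z_i$ is $\bar c+\ell/|I|$, and it lies in the convex set $B(x,r+\delta)$. Hence
\[
\|x-\bar c\|\le r+\delta+\frac{2\rho\sqrt{3h}}{T}=r+\delta+\frac{\sqrt3}{2}\,\delta\le r+2\delta .
\]

For the memory, note that $U\le2T^2$. A node gains at most $U$ children per round, and the depth is at most $h$. So there are $(2T)^{O(h)}$ nodes. In each round a node has at most $2T+1$ runs, each with at most $U$ updates.
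\end{proof}

\noindent{\bf The Algorithms.}
The first pass counts the points and finds a point $x'$ farthest from the first point $x_1$. If $x'=x_1$ we are done. Otherwise scale so that $\|x_1-x'\|=2$. Then $1\le\rad(P)\le2$, and $P$ has diameter at most $4$. We maintain $Q$, a point $o$, and numbers $a$ and $g$ with
\begin{equation}
\label{eq:invariant}
1\le a\le\rad(Q),\qquad P\subseteq B(o,a+g),\qquad a+g\le2 .
\end{equation}
At the start $Q=\{x_1,x'\}$, $o=x_1$ and $a=g=1$.

While $g>\e$ we perform a \emph{stage}. It sets $r=a+g/2$ and $\delta=g/8$, chooses $T$ and $h$, and repeats epochs until $\rad(Q)>r$ or an epoch returns a point $\bar c$. In the first case we replace $a$ by $a+g/4$. In the second case we replace $o$ by $\bar c$, noting that $r+2\delta=a+3g/4$. In both cases we then replace $g$ by $3g/4$.

By Lemma~\ref{l:epoch}, this preserves~\eqref{eq:invariant} as long as no epoch overflows. When $g\le\e$ we output $B(o,a+g)$, whose radius is at most $(1+\e)a\le(1+\e)\rad(P)$.

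Within a stage, the epochs with outcome $(b)$ together raise $\rad^2(Q)$ by at most $r^2-a^2\le2g=16\delta$. So there are at most $512h/(\delta T^3)$ of them. With or without overflow, the number of passes in the stage is therefore at most
\begin{equation}
\label{eq:stage}
T+\frac{512\,h}{\delta T^2}.
\end{equation}
The values of $\delta$ in successive stages decrease geometrically from $1/8$ and stay above $\e/8$.

\begin{theorem}[Memory independent of $n$]
\label{thm:det}
Let $\e\in(0,1)$, and let $t$ be an integer with $1\le t\le\lceil\e^{-1/2}\rceil$. A deterministic algorithm computes a $(1+\e)$-approximation in $O(1/(t\e))$ passes, storing $(2t)^{O(t)}/\e$ vectors. In particular, $O(\e^{-1/2})$ passes and $(2/\e)^{O(1/\sqrt\e)}$ vectors suffice.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
In each stage take $h=T=\min\{t,\lceil\delta^{-1/2}\rceil\}$, and add no optional points. No epoch overflows, so the output is correct. The bound~\eqref{eq:stage} is $O(\delta^{-1/2}+1/(t\delta))$. Summing over the stages gives $O(\e^{-1/2}+1/(t\e))=O(1/(t\e))$ passes. There are $O(1/\e)$ epochs, and each stores $(2t)^{O(t)}$ new vectors by Lemma~\ref{l:epoch}.
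\end{proof}

With more memory we can make every point escape only rarely, and so take $h$ much smaller than $T$.

\begin{theorem}[Memory polynomial in $n$]
\label{thm:rand}
Let $\e\in(0,1)$, and let $L$ be an integer with $1\le L\le\lceil\e^{-1/2}\rceil$. A randomized algorithm computes a $(1+\e)$-approximation in $O((L/\e)^{1/3})$ passes, storing $O(n^{1/L}\e^{-4})+(2/\e)^{O(L)}$ vectors.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
In each stage take $h=L+1$ and $T=\lceil(h/\delta)^{1/3}\rceil$. Summing~\eqref{eq:stage} gives a deterministic bound $\Pi=O((L/\e)^{1/3})$ on the total number of passes. Both $\Pi$ and $T$ are $O(\e^{-1/2})$. Let
\[
\Lambda=\lceil n^{1/L}\rceil\ge2,\qquad M=\lceil192\,\Pi\Lambda T/\delta^2\rceil .
\]
The \emph{weight} of a point is $\Lambda^s$, where $s$ is the number of earlier rounds of the current epoch in which it escaped. It can be computed from the stored centres when the point arrives. In each round we draw $M$ independent points of $P$ with probabilities proportional to their weights, by reservoir sampling during the pass. These are the optional points added to $Q$ in Step~2. The memory bound follows from Lemma~\ref{l:epoch} and $\Pi M=O(n^{1/L}\e^{-4})$. It remains to bound the probability of an overflow.

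Fix a round and condition on all earlier rounds. The runs do not depend on the new sample $y_1,\dots,y_M$. So at the end of the pass $Q=F\cup\{y_1,\dots,y_M\}$, where $F$ is a fixed nonempty list. Let $\omega$ be the fraction of the total weight carried by points outside $B(c(Q),\rad(Q)+\delta)$.

We bound $\mathbb E\,\omega$ by the symmetry argument of~\cite{GW01}. Draw one more point $y_{M+1}$ from the same distribution. It falls outside that ball with probability $\mathbb E\,\omega$. In that event, by Lemma~\ref{l:stable}$(ii)$, deleting $y_{M+1}$ from $F\cup\{y_1,\dots,y_{M+1}\}$ decreases $\rad^2$ by at least $\delta^2/4$. By Lemma~\ref{l:stable}$(iii)$, at most $64/\delta^2$ of the $M+1$ sampled entries have this property. The entries are exchangeable, so
\[
\mathbb E\,\omega\le\frac{64}{\delta^2(M+1)}\le\frac1{3\Pi\Lambda T}.
\]
By Markov's inequality and a union bound, with probability at least $2/3$ we have $\omega\le1/(\Lambda T)$ in every round of the algorithm.

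Assume this event. In a calm round $\rad(Q)\le r$, so all escaping points are counted in $\omega$. The total weight therefore grows by a factor of at most $1+\Lambda\omega\le1+1/T$ per round. It is $n$ at the start of an epoch, so it stays below $3n\le3\Lambda^L$. A point that has escaped $s$ times thus satisfies $\Lambda^{s-L}<3$. Since $\Lambda\ge2$, this gives $s\le L+1=h$, and no epoch overflows.
\end{proof}

\noindent{\bf The Lower Bound.}
We now show that both theorems use the right number of passes.

\begin{theorem}[Lower bound]
\label{thm:lower}
Let $1\le L\le p$ be integers, let $0<\e\le L/(2000\,p^3)$, and let $n$ be large enough in terms of $p$. Any randomized $p$-pass algorithm that computes a $(1+\e)$-estimate for streams of $n$ points uses $\Omega(n^{1/L}/p^3)$ bits of memory. This holds in dimension $d=O(p^6\log n)$, for coordinates of $O(\log(pd))$ bits.
\end{theorem}

The reduction is from pointer chasing. Let $K$ be the smallest multiple of $2L$ that is at least $2p+2$, so that $K\le2p+2L\le4p$. Put
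\[
k=K-1,\qquad m=\frac KL,\qquad\theta=\frac1{mK},\qquad\zeta=\frac1{m^2K}=\frac{L^2}{K^3}.
\]
Take orthonormal vectors $w$, $w'$ and $e_{j,v}$, for $1\le j\le k$ and $v\in[N]$. Given $f_A$ and $f_B$, define $K$ \emph{layers}:
\begin{align*}
A_1&=\{e_{1,v_1}\pm\sqrt{1+2\theta}\;w\},\\
A_j&=\{e_{j,f_j(v)}-e_{j-1,v}:v\in[N]\}\qquad(2\le j\le k),\\
A_K&=\{-e_{k,v}\pm w':v\in[N],\ v\text{ odd}\}.
\end{align*}
Alice knows the odd layers and Bob knows the even ones. Each layer has at most $N$ elements. These have squared norm $2$, except in $A_1$, where it is $2+2\theta$. Distinct layers of the same parity use disjoint coordinates, so they are orthogonal.

Split the odd indices into $m/2$ fixed groups of size $L$, and do the same with the even indices. For each of the $m$ groups $G$, form the Minkowski sum $\sum_{j\in G}A_j$. Let $X$ be the union of these $m$ sums. It has at most $mN^L$ points.

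\begin{lemma}
\label{l:gap}
If $v_k$ is even, then $\rad^2(X)\le2L+\zeta$. If $v_k$ is odd, then $\rad^2(X)\ge2L+2\zeta$.
\end{lemma}

\begin{proof}
Let $v_k$ be even, and put $c=\theta\sum_{j=1}^ke_{j,v_j}$. We claim that every element $a$ of every layer satisfies $\|a\|^2-2\ip ac\le2$.

For $a\in A_1$ we have $\ip ac=\theta$, and equality holds. For $a=e_{j,f_j(v)}-e_{j-1,v}$, we have $\ip ac=\theta-\theta=0$ if $v=v_{j-1}$, and $\ip ac\ge0$ otherwise. For $a\in A_K$ we have $\ip ac=0$, because $v_k$ is even. This proves the claim.

A point $x\in X$ is a sum of $L$ orthogonal layer elements. Therefore
\[
\|x-c\|^2=\|x\|^2-2\ip xc+\|c\|^2\le2L+k\theta^2\le2L+\zeta .
\]

Now let $v_k$ be odd. Consider the layer elements along the path of pointers,
\[
a_1=e_{1,v_1}\pm\sqrt{1+2\theta}\;w,\qquad a_j=e_{j,v_j}-e_{j-1,v_{j-1}}\quad(2\le j\le k),\qquad a_K=-e_{k,v_k}\pm w',
\]
with uniformly random signs. Choose a group $G$ uniformly and independently, and let $x=\sum_{j\in G}a_j\in X$. Then $\mathbb E\,x=\frac1m\sum_{j=1}^K\mathbb E\,a_j=0$, since the sum telescopes. Exactly one group contains the index $1$, so the variance of $x$ is
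\[
\mathbb E\|x\|^2=2L+2\theta/m=2L+2\zeta .
\]
By Lemma~\ref{l:radius}, this is a lower bound on $\rad^2(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N$ be the largest even integer with $mN^L\le n$. Since $m\le4p$, we have $N=\Omega(n^{1/L}/p)$. Put $\eta=L/(1536\,p^3)$, so that $\e\le\eta\le1/1536$. As $\zeta\le L$ and $K\le4p$,
\begin{equation}
\label{eq:ratio}
\frac{2L+2\zeta}{2L+\zeta}\ge1+\frac{\zeta}{3L}=1+\frac{L}{3K^3}\ge1+8\eta .
\end{equation}

We first reduce the dimension. Let $\mathcal U$ be the set of all points that belong to $X$ for some $f_A$ and $f_B$. Then $|\mathcal U|\le mN^{2L}\le n^2$. Distinct points of $\mathcal U$ are at distance at least $1$, and all have norm $O(\sqrt L)$. Apply Lemma~\ref{l:jl} to $\mathcal U$ with distortion $\eta/2$, and translate one image point to the origin. Then round to a grid whose side is a sufficiently small constant multiple of $\eta/\sqrt d$. The result is a map $\phi\colon\mathcal U\to\R^d$ of distortion $\eta$, with $d=O(p^6\log n)$ and coordinates of $O(\log(pd))$ bits. It does not depend on the inputs, so both players know it.

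The stream consists of the images of Alice's points, followed by the images of Bob's points. Bob repeats a point as often as needed to reach length $n$. Let $R$ be a $(1+\e)$-estimate for this stream. By Lemmas~\ref{l:distort} and~\ref{l:gap} and by~\eqref{eq:ratio},
\[
R^2\le(1+\eta)^3(2L+\zeta)\ \text{ if $v_k$ is even},\qquad
R^2\ge(1-\eta)(1+8\eta)(2L+\zeta)\ \text{ if $v_k$ is odd}.
\]
Since $(1+\eta)^3\le1+4\eta<(1-\eta)(1+8\eta)$, the estimate determines the parity of $v_k$.

Given a $p$-pass algorithm with $S$ bits of memory, the players simulate it by passing its state back and forth $2p-1$ times, starting with Alice. Bob then announces the parity. This protocol has $2p\le k-1$ messages and at most $2pS+1$ bits. Theorem~\ref{thm:pc} gives $S=\Omega(N/p^2)=\Omega(n^{1/L}/p^3)$.
\end{proof}

Combining the three theorems gives the complete trade-off. Below, $\beta$ is the number of bits per coordinate.

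\begin{corollary}
\label{cor:main}
Fix $\e\in(0,1)$ and $\gamma\in[0,1)$. Let $p(\e,\gamma)$ be the least number of passes in which a randomized algorithm computes a $(1+\e)$-approximation using $O(n^\gamma(d\beta\log n)^{C})$ bits, for some constant $C$. The constants in this memory bound may depend on $\e$ and $\gamma$. Then
\[
p(\e,\gamma)=\Theta\big(\min\{\e^{-1/2},\,(\gamma\e)^{-1/3}\}\big)
\]
with absolute implied constants, where the minimum is $\e^{-1/2}$ for $\gamma=0$. The same holds for $(1+\e)$-estimates.
\end{corollary}

\begin{proof}
If $\gamma\le\sqrt\e$, the minimum is $\e^{-1/2}$ and the upper bound is Theorem~\ref{thm:det}. Otherwise apply Theorem~\ref{thm:rand} with $L=\lceil1/\gamma\rceil\le2/\gamma$.

Conversely, suppose that $p$ passes suffice for an estimate. Let $L=\min\{p,\lceil1/\gamma\rceil-1\}$, or $L=p$ if $\gamma=0$. Then $1\le L\le p$, $1/L>\gamma$, and $L\ge\min\{p,1/(2\gamma)\}$. On the instances of Theorem~\ref{thm:lower} the algorithm uses $n^\gamma\,\mathrm{polylog}(n)=o(n^{1/L})$ bits. That theorem therefore forces $\e>L/(2000\,p^3)$, and so
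\[
p>\min\{(2000\,\e)^{-1/2},\,(4000\,\gamma\e)^{-1/3}\}.\qedhere
\]
\end{proof}

In particular, the best ratio achievable in $p$ passes while storing a number of vectors independent of $n$ is $1+\Theta(1/p^2)$. For bounded $p$, the upper bound here is the $2$-approximation found in the first pass.

\section{Extensions}
\label{sec:ext}

The tree in an epoch branches because different points are tested against different positions of a run. A machine that can reread its own points has no such difficulty, and the cost becomes polynomial in $1/\e$.

In the \emph{coordinator model}, $P$ is divided among any number of sites. In each round a coordinator sends one message to every site and receives one reply from each.

\begin{theorem}
\label{thm:coord}
In the coordinator model, a deterministic protocol computes a $(1+\e)$-approximation in $O(\e^{-1/2})$ rounds, in which each site sends and receives $O(\e^{-3/2})$ vectors in total. Conversely, let $\e\le1/(2000(p+1)^2)$ and let $n$ be large enough in terms of $p$. Then every randomized $p$-round protocol for a $(1+\e)$-estimate communicates $\Omega(n^{1/(p+1)}/p^2)$ bits, even with two sites.
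\end{theorem}

\begin{proof}
The initial step takes $O(1)$ rounds. The coordinator then keeps $Q$ and performs the stages with $h=T=\lceil\delta^{-1/2}\rceil$. Each site acts as a single node with a single lag $\ell$, which is reset to $0$ in every epoch.

In round $i$ a site performs its at most $2T+1$ runs. It continues each run until all its points are within $r+\delta$ of the position, or $U$ updates have been made. It sends the points that caused updates, and later receives $c_i$.

If the round is calm, the proof of Lemma~\ref{l:round} shows that the selected run makes fewer than $U$ updates and satisfies~\eqref{eq:position}. Its last position $z$ is therefore within $r+\delta$ of all points of the site. The site adds $z-c_i$ to $\ell$. The proof of Lemma~\ref{l:epoch} now applies with $z_i=z$ for all points of the site.

By~\eqref{eq:stage}, a stage has $O(T)$ rounds. Since $h=T$ gives $U=O(T)$, a site sends $O(T^2)$ points per round. Summing over the stages gives the first claim.

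For the converse, use the instance of Theorem~\ref{thm:lower} with both $p$ and $L$ replaced by $p+1$. Alice simulates the coordinator and the first site, and Bob simulates the second site. Including the announcement of the answer, they exchange $2p+1\le k-1$ messages. By Theorem~\ref{thm:pc}, they communicate $\Omega(N/k)=\Omega(n^{1/(p+1)}/p^2)$ bits.
\end{proof}

Our second extension concerns weighted points $(x,w_x)$ with $w_x\le0$. Their squared radius is $\min_y\max_x(\|y-x\|^2-w_x)$. For weighted barycentres, this quantity defines the \v{C}ech filtration of the $k$-distance~\cite{ABDL21}.

\begin{corollary}
The bounds of Theorems~\ref{thm:det},~\ref{thm:rand} and~\ref{thm:lower} hold for estimating the radius of a stream of points with nonpositive weights.
\end{corollary}

\begin{proof}
Replace $(x,w_x)$ by the two points $(x,\pm\sqrt{-w_x})$ of $\R^{d+1}$. The new set is symmetric about $\R^d\times\{0\}$, so its centre lies in that hyperplane. The squared distance from $(y,0)$ to either new point is $\|y-x\|^2-w_x$. Hence the two radii are equal, and the algorithms apply. The lower bound is the case of zero weights.
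\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

\noindent{\bf Polynomial Dependence on $\e$.}
Can $O(\e^{-1/2})$ passes be achieved while storing only $\mathrm{poly}(1/\e)$ vectors? Theorem~\ref{thm:coord} achieves this for rounds of communication. A negative answer would thus need an argument that uses more than a fixed partition of the stream among a few players.
\vspace{2mm}

\noindent{\bf Exact Thresholds.}
Let $\kappa_p$ be the infimum of the ratios achievable in $p$ passes with memory independent of $n$. We have shown that $\kappa_p=1+\Theta(1/p^2)$, and $\kappa_1=2/\sqrt e$ by~\cite{GHM26}. We have not tried to optimize our constants. The value of $\kappa_2$ is open, as is the existence of a limit of $p^2(\kappa_p-1)$.

\section*{Appendix}

For completeness we prove the classical facts quoted in Section~\ref{sec:prelim}.

\begin{proof}[Proof of the identities~\eqref{eq:var}]
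Expand $\|y-x_i\|^2=\|y-b\|^2+2\ip{y-b}{b-x_i}+\|b-x_i\|^2$ and average with the weights $\lambda_i$. The middle term vanishes, which gives the first identity. Taking $y=x_j$ in it and averaging with the weights $\lambda_j$ gives $\sum_{i,j}\lambda_i\lambda_j\|x_i-x_j\|^2=2\Var(\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:radius}]
Write $c=c(X)$. Taking $y=c$ in~\eqref{eq:var} shows that $\Var(\lambda)\le\rad^2(X)$ for every $\lambda$.

Let $X_0$ consist of the points at distance exactly $\rad(X)$ from $c$. If $c$ were outside the convex hull of $X_0$, some vector $\xi$ would satisfy $\ip{\xi}{x-c}>0$ for all $x\in X_0$. A small move of $c$ along $\xi$ would then bring it strictly within $\rad(X)$ of every point of $X$, which is impossible.

So $c$ is the barycentre of some $\lambda$ supported on $X_0$. For this $\lambda$ we have $\Var(\lambda)=\rad^2(X)$.
\end{proof}

\end{document}
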